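\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newenvironment{proof}{\par\noindent\textit{Proof.} }{\ \ \rule{2mm}{2mm}\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{\textbf{Regularity of dissipative differential operators:\\
the odd order case and sharp bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.G.Krein conjectured that dissipative two-point boundary value problems are
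Birkhoff-regular. This is known to be true for even order and false for odd
order. We find all the exceptions. A dissipative operator of order $n=2q+1$ has
exactly one normalized boundary condition of order $q$,
$y^{(q)}(1)=Ky^{(q)}(0)+\ldots$, and it is irregular if and only if $K$ equals a
number $K_0$ computed from the other conditions. The values of $K_0$ fill the disc
\[
|K_0|\le\frac{1-\tau_n}{1+\tau_n},\qquad
\tau_n=\prod_{k=1}^{q}\tan^2\frac{\pi k}{2n}.
\]
In every order we also obtain the best possible lower bounds for the regularity
determinants. For even order the Dirichlet problem is extremal. The results are
proved for quasidifferential systems with summable coefficients.
\end{abstract}

\section{Introduction}

\subsection{History}

Birkhoff-regularity of a two-point boundary value problem means that two
determinants $\Theta_+$ and $\Theta_-$, built from the leading coefficients of the
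boundary conditions, do not vanish \cite{Nai}. For even order they coincide. This
algebraic condition governs the decay of the resolvent and the basis properties
of the root functions \cite{min04,shsh07}, so one wants to know which
operator-theoretic properties imply it. Self-adjointness does, by theorems of
S.Salaff for even order \cite{sal68} and of A.Minkin for odd order \cite{min77}.
The following statement is attributed in \cite{min99} to S.G.Krein.

\begin{conjecture}
Every dissipative two-point boundary value problem is Birkhoff-regular.
\end{conjecture}

Minkin \cite{min99} proved that dissipativity implies $\Theta_-\ne0$, which settles
the even order case. E.A.Shiryaev \cite{shi05} gave another proof for the expression
$(-id/dx)^n$ with even $n$, by reduction to Salaff's theorem. He also exhibited an
irregular dissipative problem of each odd order, with separated conditions. Minkin
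then asked which dissipative problems of odd order are regular
\cite[remark 4.6]{min04}. Third order problems have been studied in connection with
the Airy equation \cite{smi12,ps24}. In particular, the value $\beta=0$ is known to be
exceptional for the conditions $y(0)=y(1)=0$, $y'(1)=\beta y'(0)$. For first order
systems the nonvanishing of one determinant is proved in \cite{lm15}.

We answer Minkin's question, and we replace the assertion $\Theta_-\neq0$ by a sharp
inequality. Below $L$ is an operator of order $n\ge2$ in $L^2((0,1);\C^N)$, given by a
quasidifferential expression with summable coefficients and by $nN$ normalized
boundary conditions, see \S\,\ref{sec:def}. It is \emph{dissipative} if
$\Im(Ly,y)\ge0$ on its domain. The operators of \cite{min99} have $N=1$, and their
quasiderivatives are $y^{[j]}=D^jy$, $j<n$, where $D=-id/dx$. For $n=2q+1$ put
\begin{equation}\label{eq:kappa}
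\tau_n:=\prod_{k=1}^{q}\tan^2\frac{\pi k}{2n},\qquad
\kappa_n:=\frac{1-\tau_n}{1+\tau_n}\in(0,1).
\end{equation}
For instance, $\kappa_3=1/2$ and $\kappa_5=2/\sqrt5$.

\begin{theorem}\label{thm:odd}
Let $L$ be dissipative and $n=2q+1$.
\begin{enumerate}
\item The boundary conditions of order $q$ are equivalent to
\[
y^{[q]}(1)=Ky^{[q]}(0)+\mbox{lower order terms},
\]
where $K$ is an $N\times N$ matrix and $\|K\|\le1$.
\item $L$ is Birkhoff-regular if and only if $\det(K-K_0)\ne0$. Here $K_0$ is the
matrix given by (\ref{eq:M}), (\ref{eq:K0}). It depends only on the leading
coefficients of the conditions of orders $0,\ldots,q-1$.
\item $\|K_0\|\le\kappa_n$. Conversely, every pair of matrices with $\|K\|\le1$,
$\|K_0\|\le\kappa_n$ comes from a dissipative operator generated by $D^n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Krein's conjecture holds for all operators of odd order $n$ with a given
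contraction $K$ if and only if all singular values of $K$ exceed $\kappa_n$.
\end{corollary}

To speak of the size of $\Theta_\pm$ we take the rows of leading coefficients of each
order to be orthonormal. Then $|\Theta_\pm|$ are invariants of the boundary
conditions. Set
\begin{equation}\label{eq:theta}
\theta_n:=
\begin{cases}
\displaystyle\prod_{k=1}^{q-1}\Bigl(2\sin\frac{\pi k}{n}\Bigr)^{2(q-k)},& n=2q,\\[4mm]
\displaystyle 2^{-n/2}\prod_{k=1}^{n-1}\Bigl(2\sin\frac{\pi k}{2n}\Bigr)^{n-k},& n=2q+1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $L$ be dissipative.
\begin{enumerate}
\item In every order $|\Theta_-|\ge\theta_n^N$, and this bound is attained. For even
$n$ it is attained by the Dirichlet conditions.
\item If $n$ is odd and $\sigma_1,\ldots,\sigma_N$ are the singular values of $K$, then
\begin{equation}\label{eq:sharp}
|\Theta_-|\ \ge\ |\Theta_+|\ \ge\ \theta_n^N\prod_{\nu=1}^N
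\sqrt{\frac{2}{1+\sigma_\nu^2}}\cdot\frac{\max(\sigma_\nu-\kappa_n,0)}{1-\kappa_n}.
\end{equation}
For each contraction $K$ there is a dissipative operator for which the second
inequality is an equality.
\end{enumerate}
\end{theorem}

\subsection{Interpolation approach}

The proof in \cite{min99} rests on the resolvent estimate in the lower half-plane,
whereas in odd order $\Theta_+$ belongs to the upper one. We do not use the resolvent.
Instead we regard $\Theta_\pm$ as determinants of interpolation problems for vector
polynomials. Dissipativity forces the interpolation conditions at mirror-symmetric
nodes to be orthogonal to each other. For odd $n$ this fixes the length of an
interpolating polynomial on the whole imaginary axis, and the maximum principle
gives $\kappa_n$.

Several ingredients are borrowed. The pairing of the orders $j$ and $n-1-j$ in lemma
\ref{lem:ess} comes from \cite{sal68,shi05}, and for $D^n$ with $n$ even and $N=1$ that
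lemma is Shiryaev's. The induction in \S\,\ref{sec:det} is a Schur-type algorithm with
the elementary factors of V.P.Potapov \cite{pot55}. Formula (\ref{eq:M}) is the
standard one for a rational inner matrix function with prescribed zero directions
\cite{bgr90}. The majorization in lemma \ref{lem:norm} is of the kind used in
S.N.Bernstein's polynomial inequalities.

\subsection{Notations}

\begin{itemize}
\item $q$ is the integer part of $n/2$, $\varepsilon_k:=\exp(2\pi ik/n)$, and
$j':=n-1-j$. Unless stated otherwise, $j$ runs over $0,\ldots,n-1$.
\item $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean scalar product, linear
in the first argument, and the Euclidean norm. $\C_\pm$ are the open upper and lower
half-planes.
\item Vectors of $\C^{2N}$ are written as pairs $(u,v)$ with $u,v\in\C^N$, and
$J(u,v):=(u,-v)$.
\item Spaces of vector polynomials carry the Euclidean norm of the coefficients. For
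a map $T$ between Euclidean spaces of equal dimension, $|\det T|$ is computed in
orthonormal bases.
\end{itemize}

\subsection{General remarks}

In \S\,\ref{sec:prelim} we describe the leading coefficients of dissipative problems
and pass to polynomials. The even order case is finished in \S\,\ref{sec:det}. The
matrix $K_0$ is constructed and estimated in \S\,\ref{sec:K0}, and
\S\,\ref{sec:end} completes the proofs of both theorems. The last section treats
examples, eigenvalues, and expressions with a matrix leading coefficient.

\section{Preliminaries}\label{sec:prelim}

\subsection{Birkhoff-regular problems}\label{sec:def}

Let $p_{jk}$, $0\le k\le j<n$, be summable $N\times N$ matrix functions on $(0,1)$. Put
\begin{equation}\label{eq:quasi}
y^{[0]}:=y,\qquad y^{[j+1]}:=Dy^{[j]}+\sum_{k=0}^{j}p_{jk}(x)y^{[k]}.
\end{equation}
The operator $Ly:=y^{[n]}$ is defined on those $y$ for which
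$y^{[0]},\ldots,y^{[n-1]}$ are absolutely continuous, $y^{[n]}\in L^2$, and $nN$ linearly
independent two-point conditions hold. By elimination these can be brought to the
normalized form
\begin{equation}\label{eq:bc}
U_j(y)\equiv b_j^0y^{[j]}(0)+b_j^1y^{[j]}(1)+\ldots=0,\qquad j=0,\ldots,n-1.
\end{equation}
The dots stand for terms of order less than $j$. The matrix $b_j:=(b_j^0,b_j^1)$ has
size $r_j\times2N$ and orthonormal rows, and $\sum r_j=nN$; the value $r_j=0$ is
allowed. The subspaces
\[
W_j:=\ker b_j\subset\C^{2N},\qquad \sum_j\dim W_j=nN,
\]
do not depend on the way of normalization. They determine $b_j$ up to a unitary
factor on the left.

\begin{definition}\label{def:reg}
Let $\mathbf{\Theta}_p$ be the $nN\times nN$ matrix whose block $(j,k)$,
$0\le j,k<n$, is $b_j^0\varepsilon_k^j$ for $k<p$ and $b_j^1\varepsilon_k^j$ for $k\ge p$. Put
\[
\Theta_-:=\det\mathbf{\Theta}_q,\qquad \Theta_+:=\det\mathbf{\Theta}_{n-q}.
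\]
The operator $L$ is \emph{Birkhoff-regular} if $\Theta_+\Theta_-\ne0$.
\end{definition}

A cyclic shift of the index $k$ in $\varepsilon_k^j$ multiplies the rows by unimodular
numbers. Hence for $N=1$ the numbers $|\Theta_-|$, $|\Theta_+|$ are the moduli of the
determinants $\Theta(b^0,b^1)$, $\Theta(b^1,b^0)$ of \cite{min99}.

\subsection{Essential part of a dissipative operator}

Following \cite{min99}, let $L_{ess}$ be the operator generated by $D^n$ and the
conditions $w_j:=(D^jy(0),D^jy(1))\in W_j$. Integration by parts gives
\begin{equation}\label{eq:green}
2\Im(D^ny,y)=\sum_j\langle Jw_j,w_{j'}\rangle .
\end{equation}

\begin{definition}
A family of subspaces $W_j\subset\C^{2N}$ is \emph{admissible} if
$W_{j'}=(JW_j)^\perp$ whenever $j\ne j'$ and, in the case of odd $n$,
\[
W_q=\{(u,Ku):u\in\C^N\}\quad\mbox{with}\quad\|K\|\le1 .
\]
\end{definition}

So $W_0,\ldots,W_{q-1}$ and the contraction $K$ are free parameters. By
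(\ref{eq:green}), every admissible family defines a dissipative operator $L_{ess}$.

\begin{lemma}\label{lem:ess}
If $L$ is dissipative, then the family $(W_j)$ is admissible. In particular,
$L_{ess}$ is dissipative.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:form}
\sum_j\langle Jw_j,w_{j'}\rangle\ge0\qquad\mbox{for all } w_j\in W_j .
\end{equation}
For $0<h<1/2$ put $x_h(t):=ht$ if $0<t\le1$ and $x_h(t):=1+ht$ if $-1\le t<0$. Given
$f\in L^2((-1,1);\C^N)$, let $y=y_{h,f}$ vanish on $[h,1-h]$ and solve
$y^{[n]}(x_h(t))=h^{-n}f(t)$ on the two remaining intervals, with zero Cauchy data at
$h$ and $1-h$. The functions $\eta_j(t):=h^jy^{[j]}(x_h(t))$ satisfy $\eta_n=f$ and, for
$j<n$ and $t\ne0$,
\[
D\eta_j=\eta_{j+1}-\sum_{k\le j}h^{j+1-k}p_{jk}(x_h(t))\,\eta_k,\qquad \eta_j(\pm1)=0 .
\]
The coefficients in the sum tend to zero in $L^1(-1,1)$ as $h\to0$. Let $\eta$ solve
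$D^n\eta=f$ on $(-1,0)$ and $(0,1)$, with zero Cauchy data at $\pm1$. By Gronwall's
inequality $\eta_j\to D^j\eta$, uniformly in $t$ and in $\|f\|\le1$. Therefore the maps
$\Psi_hf:=(h^jU_j(y_{h,f}))_j\in\C^{nN}$ converge in norm to
\[
\Psi_0f:=\bigl(b_j^0D^j\eta(+0)+b_j^1D^j\eta(-0)\bigr)_j .
\]
The values $D^j\eta(\pm0)$ can be prescribed at will by a choice of $f$, so $\Psi_0$ is
onto.

Given $w_j\in W_j$, choose $f$ with $(D^j\eta(+0),D^j\eta(-0))=w_j$. Then $\Psi_0f=0$. For
small $h$ the functions $f_h:=f-\Psi_h^*(\Psi_h\Psi_h^*)^{-1}\Psi_hf$ lie in $\ker\Psi_h$
and tend to $f$. So $y_h:=y_{h,f_h}$ belongs to the domain of $L$, and
\begin{equation}\label{eq:limit}
0\le2h^{n-1}\Im(Ly_h,y_h)\longrightarrow
2\Im\int_{-1}^1\langle D^n\eta,\eta\rangle\,dt=\sum_j\langle Jw_j,w_{j'}\rangle .
\end{equation}
This proves (\ref{eq:form}).

Let $j\ne j'$, and keep only $w_j$ and $w_{j'}$ in (\ref{eq:form}). Since $w_j$ may be
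multiplied by any complex number, $\langle Jw_j,w_{j'}\rangle=0$. Thus
$W_{j'}\subset(JW_j)^\perp$ and $\dim W_j+\dim W_{j'}\le2N$. For odd $n$, keeping only
$w_q=(u,v)$ gives $|v|\le|u|$ on $W_q$, so that $\dim W_q\le N$. The dimensions add up
to $nN$. Hence all these inequalities between dimensions are equalities, and the
family is admissible.
\end{proof}

Part 1 of theorem \ref{thm:odd} is proved. In the rest of \S\,\ref{sec:prelim} and in
\S\S\,\ref{sec:det}--\ref{sec:end}, $(W_j)$ is an arbitrary admissible family.

\subsection{Polynomial form of the determinants}

Put
\begin{equation}\label{eq:nodes}
s_j:=\exp\frac{i\pi(2j+1-n)}{2n},\quad z_j:=s_j^2,\quad
c_j:=b_jJ^{j-q},\quad E_j:=\ker c_j=J^{j-q}W_j .
\end{equation}
The points $s_j$ are distinct, lie in the open right half-plane, and
$s_{j'}=\bar s_j$. Since $j+j'=n-1$, admissibility gives
\begin{equation}\label{eq:pair}
E_{j'}=E_j^\perp\quad(n\mbox{ even}),\qquad
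JE_{j'}=E_j^\perp\quad(n\mbox{ odd},\ j\ne q).
\end{equation}
For odd $n$ we have $s_q=1$, the $z_j$ are all the $n$-th roots of unity, and we may
take
\begin{equation}\label{eq:cq}
c_q=(I+KK^*)^{-1/2}(-K,\ I).
\end{equation}
Let $\cP_m$ be the space of $\C^{2N}$-valued polynomials of degree less than $m$. The
space $\cP_n$ is the orthogonal sum of two subspaces of dimension $nN$,
\[
\cP^\pm:=\{F\in\cP_n:\ JF(-s)=\pm F(s)\}.
\]

\begin{lemma}\label{lem:poly}
If $n$ is even, then $|\Theta_\pm|=|\det T|$, where $TF:=(c_jF(z_j))_j$, $F\in\cP_q$.
If $n$ is odd, then $|\Theta_\pm|=|\det T_\pm|$, where $T_\pm F:=(c_jF(s_j))_j$,
$F\in\cP^\pm$.
\end{lemma}

\begin{proof}
We have $z_j^k=z_0^k\varepsilon_k^j$. So, up to unimodular factors in the columns,
$\mathbf{\Theta}_p$ is the matrix of the map
\[
(X,Y)\longmapsto\bigl(b_j^0X(z_j)+b_j^1z_j^pY(z_j)\bigr)_j,
\]
where $X$, $Y$ are $\C^N$-valued polynomials, $\deg X<p$, $\deg Y<n-p$.

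If $n=2q$, then $z_j^q=i(-1)^{j-q}$, and we take $F=(X,iY)$. Let $n=2q+1$. For $p=q+1$
we have $z_j^p=(-1)^{j-q}s_j$, and we take $F(s)=(X(s^2),sY(s^2))\in\cP^+$. For $p=q$ we
have $z_j^p=(-1)^{j-q}/s_j$. We multiply the $j$-th block row by $s_j$ and take
$F(s)=(sX(s^2),Y(s^2))\in\cP^-$.
\end{proof}

\section{Estimate of an interpolation determinant}\label{sec:det}

\begin{lemma}\label{lem:det}
Let $\zeta_1,\ldots,\zeta_m$ be distinct points of $\C_+$. For $1\le j\le m$ let
$\binom{\alpha_j}{\beta_j}$ be a unitary $d\times d$ matrix, split into two blocks of
rows, one of which may be empty. Consider the map
\[
TF:=\bigl(\alpha_jF(\zeta_j),\ \beta_jF(\bar\zeta_j)\bigr)_{j=1}^m
\]
on $\C^d$-valued polynomials of degree less than $m$. Then
\[
|\det T|\ge\prod_{j<k}|\zeta_j-\zeta_k|^d,
\]
with equality if and only if all the subspaces $\ker\alpha_j$ coincide.
\end{lemma}

\begin{proof}
For $m=1$ the map $T$ is unitary. Let $m>1$. With the orthogonal projection
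$P:=\alpha_m^*\alpha_m$ put
\[
\Pi(z):=(z-\zeta_m)P+(z-\bar\zeta_m)(I-P).
\]
Divide with remainder: $F=\Pi F_1+f$, where $\deg F_1<m-1$ and $f\in\C^d$. The passage
from $(f,F_1)$ to $F$ is triangular with unit diagonal. Since
$\alpha_m\Pi(\zeta_m)=0$ and $\beta_m\Pi(\bar\zeta_m)=0$, the last component of $TF$ is
$(\alpha_mf,\beta_mf)$. Hence $|\det T|=|\det T_1|$, where
\[
T_1F_1:=\bigl(\tilde\alpha_jF_1(\zeta_j),\ \tilde\beta_jF_1(\bar\zeta_j)\bigr)_{j<m},
\qquad \tilde\alpha_j:=\alpha_j\Pi(\zeta_j),\quad\tilde\beta_j:=\beta_j\Pi(\bar\zeta_j).
\]
The identity $\Pi(z)\Pi(\bar z)^*=(z-\zeta_m)(z-\bar\zeta_m)I$ shows that
$\tilde\alpha_j\tilde\beta_j^*=0$. Set $\delta_j:=|\zeta_j-\zeta_m|$ and
$\mu_j:=|\zeta_j-\bar\zeta_m|^2-\delta_j^2>0$. Then
\begin{equation}\label{eq:rows}
\tilde\alpha_j\tilde\alpha_j^*=\delta_j^2I+\mu_j\alpha_j(I-P)\alpha_j^*,\qquad
\tilde\beta_j\tilde\beta_j^*=\delta_j^2I+\mu_j\beta_jP\beta_j^* .
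\end{equation}
Factor out of $\tilde\alpha_j$ and $\tilde\beta_j$, on the left, the positive square
roots of the matrices (\ref{eq:rows}). For each $j$ this takes a factor at least
$\delta_j^d$ out of the determinant. What remains is a map of the same kind as $T$
with $m-1$ nodes. The inequality follows by induction.

Equality requires $\alpha_j(I-P)=0$ and $\beta_jP=0$, that is $\alpha_j^*\alpha_j=P$, for
all $j$. Conversely, in that case $\tilde\alpha_j=(\zeta_j-\zeta_m)\alpha_j$ and
$\tilde\beta_j=(\bar\zeta_j-\bar\zeta_m)\beta_j$, and equality holds at every step.
\end{proof}

\begin{corollary}\label{cor:even}
For even $n$ we have $|\Theta_\pm|\ge\theta_n^N$. Equality holds if and only if
$W_j=J^jW_0$ for all $j<q$. In particular, it holds for the Dirichlet conditions,
where $W_0=\ldots=W_{q-1}=\{0\}$.
\end{corollary}

\begin{proof}
The points $z_q,\ldots,z_{n-1}$ lie in $\C_+$, and $z_{j'}=\bar z_j$. By (\ref{eq:pair})
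the matrices $\binom{c_j}{c_{j'}}$ are unitary. Apply lemmas \ref{lem:poly} and
\ref{lem:det} with $m=q$, $d=2N$, and use $|z_j-z_k|=2\sin(\pi|j-k|/n)$. Equality means
$E_q=\ldots=E_{n-1}$, which is the same as $E_0=\ldots=E_{q-1}$.
\end{proof}

\begin{lemma}\label{lem:unitary}
Let $n$ be odd and $K$ unitary. Then $|\Theta_+|=|\Theta_-|\ge\theta_n^N$, with equality
if and only if $E_0=\ldots=E_{n-1}$.
\end{lemma}

\begin{proof}
Now $JE_{j'}=E_j^\perp$ holds for $j=q$ as well, so all the matrices
$\binom{c_j}{c_{j'}J}$ are unitary. Consider on $\cP_n$ the map
\[
TF:=\bigl(c_jF(s_j),\ c_{j'}JF(-\bar s_j)\bigr)_j .
\]
In the variable $z=is$ it has the form required in lemma \ref{lem:det}, with $m=n$,
$d=2N$ and nodes $is_j$. Write $F=F_++F_-$ with $F_\pm\in\cP^\pm$. Up to the order of
components, $TF=(T_+F_++T_-F_-,\ T_+F_+-T_-F_-)$. Consequently
\[
2^{nN}|\Theta_+\Theta_-|=|\det T|\ge\prod_{j<k}|s_j-s_k|^{2N}=2^{nN}\theta_n^{2N},
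\]
with equality exactly when all $E_j$ coincide.

It remains to show that $|\Theta_+|=|\Theta_-|$. For $w=(w_j)_j\in\C^{2nN}$ and
$F\in\cP^\pm$ put
\[
Cw:=(c_jw_j)_j,\qquad Rw:=(\bar s_jJw_{j'})_j,\qquad H_\pm F:=n^{-1/2}(F(s_j))_j .
\]
Then $R$ is unitary, $CC^*=I$ and $CRC^*=0$. So the square matrix $\binom{C}{CR^*}$ is
unitary.

The spaces $\cP^\pm$ are spanned by monomials $s^ae$, where $e$ is a coordinate vector
and $0\le a<n$. For a fixed $e$ the exponents of one parity belong to $\cP^+$ and those
of the other parity to $\cP^-$. Recall that $\sum_js_j^{2k}=0$ for $0<|k|<n$. Taking
$2k=a-b$, where $a\ne b$ have the same parity, we see that $H_\pm$ are isometries.
Taking $2k=-(a+b+1)$, where $a$, $b$ have opposite parities, we see that
$H_-^*RH_+=0$. So $(H_-,\ RH_+)$ is unitary too.

The product $\binom{C}{CR^*}(H_-,\ RH_+)$ has the diagonal blocks $n^{-1/2}T_-$ and
$n^{-1/2}T_+$. The determinants of the two diagonal blocks of a unitary matrix have
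equal moduli.
\end{proof}

\section{The exceptional matrix}\label{sec:K0}

In this section and the next $n=2q+1$. The polynomial
\[
B(s):=\prod_{j\ne q}(s+s_j)=\prod_{j\ne q}(s+\bar s_j)
\]
has real coefficients and degree $n-1$, and its zeros lie in the open left
half-plane. Moreover,
\begin{equation}\label{eq:B}
B(s)B(-s)=1+s^2+\ldots+s^{2n-2},\qquad
\frac{n}{B(1)^2}=\frac{B(-1)}{B(1)}=\tau_n .
\end{equation}
Consider the block matrix
\[
\mathbf{G}:=\Bigl[\frac{c_jc_k^*}{s_j+\bar s_k}\Bigr]_{j,k\ne q}.
\]
It is positive definite, since
$\langle\mathbf{G}x,x\rangle=\int_0^\infty|\sum_{k\ne q}e^{-\bar s_kt}c_k^*x_k|^2dt$ and
the exponentials are linearly independent. Let $\Gamma_{jk}$ be the blocks of
$\mathbf{G}^{-1}$, and put
\begin{equation}\label{eq:M}
M(s):=B(s)\Bigl(I-\sum_{j,k\ne q}\frac{c_j^*\Gamma_{jk}c_k}{s+\bar s_j}\Bigr).
\end{equation}
This is a $2N\times2N$ matrix polynomial with the leading term $s^{n-1}I$. We split
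its value at $1$ into $N\times N$ blocks and define
\begin{equation}\label{eq:K0}
M(1)=:\begin{pmatrix}M_{00}&M_{01}\\M_{10}&M_{11}\end{pmatrix},\qquad
K_0:=M_{10}M_{00}^{-1}.
\end{equation}
Unitary factors on the left of the $c_j$ cancel in (\ref{eq:M}), so $M$ depends only
on $W_0,\ldots,W_{q-1}$. The next lemma shows, among other things, that $M_{00}$ is
invertible. Put
\[
\cN^\pm:=\{F\in\cP^\pm:\ c_jF(s_j)=0\mbox{ for all }j\ne q\}.
\]

\begin{lemma}\label{lem:M}
We have $\cN^\pm=\{M(s)\xi:\ J\xi=\pm\xi\}$ and
\begin{equation}\label{eq:inner}
|M(s)\xi|=|B(s)|\,|\xi|\quad(s\in i\mathbb{R},\ \xi\in\C^{2N}),\qquad
M(1)^*JM(1)=nJ .
\end{equation}
The blocks $M_{00}$, $M_{11}$ are invertible, and $M_{01}M_{11}^{-1}=K_0^*$.
\end{lemma}

\begin{proof}
Let $\cN$ consist of all $F\in\cP_n$ such that
\[
F(s_j)\in E_j,\qquad F(-\bar s_j)\in E_j^\perp\qquad(j\ne q).
\]
By (\ref{eq:pair}) the second group of conditions may be written as
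$JF(-s_j)\in E_j$, $j\ne q$. Hence $\cN$ is invariant under $F(s)\mapsto JF(-s)$, and
$\cN^\pm=\cN\cap\cP^\pm$.

Let $F_1,F_2\in\cN$, and let $\xi_1,\xi_2$ be their coefficients of $s^{n-1}$. The
function $\langle F_1(s),F_2(-\bar s)\rangle$ is a polynomial of degree at most $2n-2$.
It vanishes at the $2n-2$ points $s_j$, $-\bar s_j$, $j\ne q$. Comparing the
coefficients of $s^{2n-2}$ we obtain
\begin{equation}\label{eq:pell}
\langle F_1(s),F_2(-\bar s)\rangle=\langle\xi_1,\xi_2\rangle\,B(s)B(-s).
\end{equation}
In particular $|F_1(s)|=|B(s)|\,|\xi_1|$ on the imaginary axis. So an element of $\cN$
is determined by its coefficient of $s^{n-1}$.

For $l\ne q$ the definition of $\Gamma_{jk}$ gives $c_lM(s_l)=0$. At $s=-\bar s_l$ only
the terms with $j=l$ survive in (\ref{eq:M}), so the range of $M(-\bar s_l)$ lies in
the range of $c_l^*$, which is $E_l^\perp$. Thus $M(s)\xi$ is the element of $\cN$ with
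the leading coefficient $\xi$, and $\cN=\{M(s)\xi:\xi\in\C^{2N}\}$.

The polynomial $JM(-s)\xi\in\cN$ has the leading coefficient $J\xi$. Hence
$JM(-s)=M(s)J$, which gives the description of $\cN^\pm$. At $s=1$ formula
(\ref{eq:pell}) reads $M(-1)^*M(1)=nI$. Since $M(-1)=JM(1)J$, we get
(\ref{eq:inner}). In blocks,
\begin{gather*}
M_{00}^*M_{00}=nI+M_{10}^*M_{10},\qquad M_{11}^*M_{11}=nI+M_{01}^*M_{01},\\
M_{00}^*M_{01}=M_{10}^*M_{11}.
\end{gather*}
The last assertion follows.
\end{proof}

\begin{lemma}\label{lem:norm}
$\|K_0\|\le\kappa_n$.
\end{lemma}

\begin{proof}
Take a unit vector $\xi_0\in\C^N$. By lemma \ref{lem:M},
\[
F(s):=M(s)(\xi_0,0)=(X(s^2),\ sY(s^2))
\]
with $\C^N$-valued polynomials $X$, $Y$. Put $u:=X(1)=M_{00}\xi_0$ and $v:=Y(1)=K_0u$. By
(\ref{eq:inner}), $|u|^2-|v|^2=n$.

Choose unit vectors $e_0,e_1\in\C^N$ with $\langle u,e_0\rangle=|u|$,
$\langle v,e_1\rangle=|v|$. Let $X_0$ and $Y_0$ be the real polynomials obtained from
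$\langle X,e_0\rangle$ and $\langle Y,e_1\rangle$ by taking real parts of the
coefficients. Put $f(s):=X_0(s^2)+sY_0(s^2)$. For real $t$,
\[
|f(it)|^2=X_0(-t^2)^2+t^2Y_0(-t^2)^2\le|F(it)|^2=|B(it)|^2 .
\]
Since $\deg f\le\deg B$, the function $f/B$ is bounded and analytic in the closed
right half-plane. By the maximum principle $|u|+|v|=f(1)\le B(1)$. With (\ref{eq:B})
this gives
\[
\frac{|u|-|v|}{|u|+|v|}=\frac{n}{(|u|+|v|)^2}\ge\frac{n}{B(1)^2}=\tau_n,
\]
that is $|K_0u|\le\kappa_n|u|$. Every vector of $\C^N$ is a multiple of such a vector $u$.
\end{proof}

\begin{lemma}\label{lem:factor}
There is a number $\gamma>0$, depending only on $W_0,\ldots,W_{q-1}$, such that for
every contraction $K$
\begin{equation}\label{eq:factor}
|\Theta_+|=\gamma\,\frac{|\det(K-K_0)|}{\det(I+KK^*)^{1/2}},\qquad
|\Theta_-|=\gamma\,\frac{|\det(I-KK_0^*)|}{\det(I+KK^*)^{1/2}} .
\end{equation}
\end{lemma}

\begin{proof}
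The map $F\mapsto(c_jF(s_j))_{j\ne q}$ from $\cP^\pm$ to $\C^{(n-1)N}$ does not depend on
$K$. Its kernel $\cN^\pm$ has dimension $N$, so its restriction to
$\cP^\pm\ominus\cN^\pm$ is bijective. With respect to this decomposition $T_\pm$ is block
triangular, and its other diagonal block is $F\mapsto c_qF(1)$ on $\cN^\pm$. By lemma
\ref{lem:M},
\[
(-K,\ I)M(1)=\bigl((K_0-K)M_{00},\ (I-KK_0^*)M_{11}\bigr).
\]
Together with (\ref{eq:cq}) and lemma \ref{lem:poly} this proves (\ref{eq:factor}) with
two constants $\gamma_\pm>0$ independent of $K$. For $K=I$ the determinants in the
numerators are complex conjugate, and they do not vanish because $\|K_0\|<1$. So
lemma \ref{lem:unitary} gives $\gamma_+=\gamma_-$.
\end{proof}

\section{End of the proof}\label{sec:end}

\subsection{Proof of theorem \ref{thm:odd}}\label{sec:range}

Part 2 and the inequality in part 3 follow from lemmas \ref{lem:ess}, \ref{lem:norm} and
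\ref{lem:factor}. It remains to realize every $K_0$ with $\|K_0\|\le\kappa_n$ by an
admissible family, since $K$ can then be chosen freely.

Two operations preserve admissibility. The first is the direct sum of problems.
It leads to the direct sums of the matrices $K$ and $K_0$ and to the products of the
numbers $|\Theta_\pm|$. The second replaces $W_j$ by $QW_j$, where $Q=\diag(Q_0,Q_1)$ with
unitary $N\times N$ blocks. It does not change $|\Theta_\pm|$ or $\mathbf{G}$, and it
turns $M$ into $QMQ^*$. Hence
\begin{equation}\label{eq:cov}
K\mapsto Q_1KQ_0^*,\qquad K_0\mapsto Q_1K_0Q_0^* .
\end{equation}
By the singular value decomposition it is therefore enough to show that for $N=1$
the number $|K_0|$ takes all values in $[0,\kappa_n]$.

For $0\le a\le1$ let
\begin{equation}\label{eq:family}
E_j=\spn(1,a)\quad(j<q),\qquad E_j=\spn(a,1)\quad(j>q).
\end{equation}
These subspaces satisfy (\ref{eq:pair}), and $K_0$ is continuous in $a$ by
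(\ref{eq:M}). For $a=0$ they are invariant under $Q=J$, so (\ref{eq:cov}) gives
$K_0=0$. For $a=1$ the polynomial
\[
F(s)=\bigl(B(s)+B(-s),\ B(s)-B(-s)\bigr)
\]
belongs to $\cN^+$, because $B(-s_j)=0$ for $j\ne q$. Hence
\[
K_0=\frac{B(1)-B(-1)}{B(1)+B(-1)}=\kappa_n .
\]
Continuity completes the proof.\ \ \rule{2mm}{2mm}

\subsection{Proof of theorem \ref{thm:sharp}}

For even $n$ see corollary \ref{cor:even}. Let $n$ be odd, and write
$K=Q_1\diag(\sigma_\nu)Q_0^*$ with unitary $Q_0$, $Q_1$. For $t\in\C^N$ put
$K(t):=Q_1\diag(t_\nu)Q_0^*$ and
\[
g_+(t):=\gamma\det(K(t)-K_0),\qquad g_-(t):=\gamma\det(I-K(t)K_0^*).
\]
By (\ref{eq:factor}), $|\Theta_\pm|=|g_\pm(\sigma)|\prod_\nu(1+\sigma_\nu^2)^{-1/2}$. On the
torus $|t_1|=\ldots=|t_N|=1$ the matrix $K(t)$ is unitary, and lemma \ref{lem:unitary}
gives
\begin{equation}\label{eq:torus}
|g_+(t)|=|g_-(t)|\ge2^{N/2}\theta_n^N .
\end{equation}
Since $\|K_0\|<1$, the function $g_-$ has no zeros in the closed unit polydisc. The
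maximum principle for $1/g_-$ and $g_+/g_-$ yields $|\Theta_-|\ge\theta_n^N$ and
$|\Theta_+|\le|\Theta_-|$.

In the second inequality of (\ref{eq:sharp}) we may assume that all
$\sigma_\nu>\kappa_n$. By lemma \ref{lem:norm}, $g_+(t)\ne0$ if all $|t_\nu|>\kappa_n$. Fix
all variables except $t_\nu$ in this region. As a function of $t_\nu$, $g_+$ is then
either constant or proportional to $t_\nu-t^0$ with $|t^0|\le\kappa_n$. In the latter
case
\[
|\sigma_\nu-t^0|\ge\sigma_\nu-|t^0|\ge
\frac{\sigma_\nu-\kappa_n}{1-\kappa_n}\,(1-|t^0|)=
\frac{\sigma_\nu-\kappa_n}{1-\kappa_n}\min_{|t_\nu|=1}|t_\nu-t^0| .
\]
Moving the coordinates of $\sigma$ to the unit circle one after another, we find a
point $t$ of the torus such that
\[
|g_+(\sigma)|\ge|g_+(t)|\prod_\nu\frac{\sigma_\nu-\kappa_n}{1-\kappa_n}.
\]
Now (\ref{eq:sharp}) follows from (\ref{eq:torus}).

We turn to sharpness. Take $N=1$ and the subspaces (\ref{eq:family}) with $a=1$, so
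that $K_0=\kappa_n$. For $K=1$ all $E_j$ coincide, and $|\Theta_\pm|=\theta_n$ by lemma
\ref{lem:unitary}. Thus $\gamma(1-\kappa_n)=\sqrt2\,\theta_n$, and (\ref{eq:factor}) gives
equality in the second inequality of (\ref{eq:sharp}) for all $K\in[\kappa_n,1]$. Direct
sums and (\ref{eq:cov}) extend this to every contraction $K$ with all
$\sigma_\nu\ge\kappa_n$. The case $K=I$ gives equality in part 1. Finally, if some
$\sigma_\nu<\kappa_n$, theorem \ref{thm:odd} provides a dissipative operator with
$K_0=Q_1\diag(\min(\sigma_\nu,\kappa_n))Q_0^*$, and for it
$\Theta_+=0$.\ \ \rule{2mm}{2mm}

\section{Concluding remarks}

\subsection{Examples}

Let $N=1$ and $n=2q+1$. If the leading parts of the conditions of orders $j<q$ are
separated, that is $JW_j=W_j$, then $K_0=0$ by (\ref{eq:cov}). Shiryaev's example is of
this kind. At the other extreme is the irregular dissipative problem found in
\S\,\ref{sec:range}:
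\[
y^{(j)}(1)=(-1)^{j-q}y^{(j)}(0)\quad(j\ne q),\qquad
y^{(q)}(1)=\kappa_n\,y^{(q)}(0).
\]
It becomes self-adjoint when $\kappa_n$ is replaced by $1$. Passing to Riemann sums
in (\ref{eq:kappa}) we get
\[
\lim_{n\to\infty}\frac{\log(1-\kappa_n)}{n}=\frac4\pi\int_0^{\pi/4}\log\tan x\,dx=-1.166\ldots
\]
So the coefficients of an irregular dissipative problem can be exponentially close,
in $n$, to those of a self-adjoint one.

For $n=3$ the full list is short. If $r_0=0$ or $r_0=2$, then $K_0=0$. Otherwise
$b_0=(\alpha,\beta)$ and $b_2=(\bar\beta,\bar\alpha)$ with $|\alpha|^2+|\beta|^2=1$. Here
$\Theta_+$ is proportional to $b_0^1b_1^0b_2^0+b_0^0b_1^1b_2^0+b_0^0b_1^0b_2^1$, whence
$K_0=\alpha\bar\beta$.

\subsection{Eigenvalues and spectrality}

In this subsection $N=1$, $n=2q+1$, and $L$ is a dissipative operator generated by
$D^ny+\sum_{k\le n-2}p_kD^ky$ with summable $p_k$. For odd order, regularity implies
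that the root functions form an unconditional basis \cite{kes64,mikh62}, and the
converse is proved in \cite{min04}. By theorem \ref{thm:odd}, $L$ has such a basis
exactly when $K\ne K_0$. The pseudohyperbolic distance between $K$ and $K_0$ can also
be read off the spectrum.

\begin{theorem}
Along any sequence of eigenvalues $\lambda\to\infty$ of $L$,
\[
\frac{\Im\lambda}{n|\lambda|^{1-1/n}}\longrightarrow
\log\left|\frac{1-K\overline{K_0}}{K-K_0}\right|\in[0,+\infty].
\]
\end{theorem}

\begin{proof}
Since $\Im\lambda\ge0$, we can write $\lambda=\varrho^n$ with $\arg\varrho$ equal to
$\varphi$ or $\pi-\varphi$, where $0\le\varphi\le\pi/(2n)$. In each of these two sectors
there are, for large $|\varrho|$, solutions with
\[
D^jy_k(x)=(\varrho\varepsilon_k)^je^{i\varrho\varepsilon_kx}(1+O(1/\varrho)),\qquad 0\le j,k<n,
\]
see \cite[\S\,4]{Nai}. Among the points $\varrho\varepsilon_k$, $k\ne0$, one of the groups
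$1\le k\le q$ and $q<k<n$ stays in a closed subsector of $\C_+$, and the other in a
closed subsector of $\C_-$. Also $|e^{i\varrho}|\le1$. In the equation
$\det[\varrho^{-j}U_j(y_k)]=0$ divide the growing columns by
$e^{i\varrho\varepsilon_k}$. It takes the form
\[
\Theta'+e^{i\varrho}\Theta''=O(1/\varrho).
\]
The determinants $\Theta'$ and $\Theta''$ are built as in definition \ref{def:reg}, with
$b_j^0$ in $q+1$ and in $q$ cyclically consecutive columns respectively. So
$|\Theta'|=|\Theta_+|$ and $|\Theta''|=|\Theta_-|\ne0$, and
$\Im\varrho\to\log|\Theta_-/\Theta_+|$. Finally,
\[
\frac{\Im\lambda}{n|\lambda|^{1-1/n}}=\Im\varrho\cdot\frac{\sin n\varphi}{n\sin\varphi}.
\]
The last fraction lies in $[2/\pi,1]$ and tends to $1$ if $\Im\varrho$ stays bounded.
It remains to use (\ref{eq:factor}).
\end{proof}

\subsection{Matrix leading coefficient}

Now let $Ly=A(x)y^{[n]}$ on the domain described in \S\,\ref{sec:def}, where $A$ is a
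continuous invertible matrix function on $[0,1]$. This includes finite metric
graphs with edges of different lengths. We define regularity in the manner of
\cite{av64}. Consider the problem
\begin{equation}\label{eq:model}
\begin{gathered}
A(0)D^n\eta=\lambda\eta\quad(t>0),\qquad A(1)D^n\eta=\lambda\eta\quad(t<0),\\
w_j:=(D^j\eta(+0),D^j\eta(-0))\in W_j .
\end{gathered}
\end{equation}
Call $\lambda$ \emph{noncritical} if it is not an eigenvalue of $A(0)\xi^n$ or
$A(1)\xi^n$ for any real $\xi$. Call $L$ \emph{regular} if (\ref{eq:model}) has no nonzero
solution $\eta\in L^2(\mathbb{R};\C^N)$ for any noncritical $\lambda$.

For $A=I$ this is definition \ref{def:reg}. Indeed, the $n$-th roots of $\lambda$ lying
in $\C_+$ are $\mu\varepsilon_k$, $k<p$, for a suitable root $\mu$, where $p=n-q$ if
$\lambda\in\C_+$ and $p=q$ otherwise. So (\ref{eq:model}) reduces to a linear system with
the matrix $\mathbf{\Theta}_p$.

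Suppose that $A(x)$ is Hermitian, not necessarily definite. Then the matrix
$\cA:=\diag(A(0),-A(1))$ has $N$ positive and $N$ negative eigenvalues. Write
$\cA=V^*J\Lambda^nV$ with $V$ unitary and $\Lambda=\diag(d_\nu)>0$, and put
\[
Z_j:=J^j\Lambda^{j+1/2}VJ^j .
\]

\begin{theorem}
Let $A$ be Hermitian and $L$ dissipative. If $n$ is even, then $L$ is regular. If $n$
is odd, then the family $(Z_jW_j)$ is admissible, and $L$ is regular if and only if
$\det(K-K_0)\ne0$ for this family. In particular, $L$ is regular if
\begin{equation}\label{eq:weak}
\langle\cA w,w\rangle<\frac{1-\kappa_n^2}{1+\kappa_n^2}\,
\bigl\langle(\cA^2)^{1/2}w,w\bigr\rangle\qquad\mbox{for all } w\in W_q,\ w\ne0 .
\end{equation}
\end{theorem}

\begin{proof}
For the same functions $y_h$ as before, the limit in (\ref{eq:limit}) is now
$\sum_j\langle\cA w_j,w_{j'}\rangle$. So this form is nonnegative for $w_j\in W_j$, and
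again $\langle\cA w_j,w_{j'}\rangle=0$ for $j\ne j'$.

Let $n=2q$, let $\lambda$ be noncritical, and let $\eta\ne0$ be a square integrable
solution of (\ref{eq:model}). Integrate by parts $q$ times. The boundary terms
$i\sum_{j<q}\langle\cA w_{j'},w_j\rangle$ vanish, and
\[
\lambda\|\eta\|^2=\int_0^\infty\langle A(0)D^q\eta,D^q\eta\rangle\,dt
+\int_{-\infty}^0\langle A(1)D^q\eta,D^q\eta\rangle\,dt .
\]
Thus $\lambda\ne0$ is real and has the sign of an eigenvalue of $A(0)$ or $A(1)$. Such a
$\lambda$ is critical, a contradiction.

Let $n=2q+1$. Since $j+j'$ is even and $J$ commutes with $\cA$ and $\Lambda$,
\[
Z_{j'}^*JZ_j=\cA,\qquad Z_q^*Z_q=(\cA^2)^{1/2}.
\]
By the first identity the family $(Z_jW_j)$ satisfies (\ref{eq:form}), so it is
admissible. The function $\chi(t):=(\eta(t),\eta(-t))$, $t>0$, satisfies
$\cA D^n\chi=\lambda\chi$ and $D^j\chi(0)=J^jw_j$. The invertible substitution
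$\tilde\chi_\nu(t):=d_\nu^{1/2}(V\chi)_\nu(d_\nu t)$ gives
\[
JD^n\tilde\chi=\lambda\tilde\chi,\qquad D^j\tilde\chi(0)=J^jZ_jw_j .
\]
This is problem (\ref{eq:model}) for $A=I$ and the family $(Z_jW_j)$. In both problems
the noncritical $\lambda$ are the nonreal ones, so theorem \ref{thm:odd} applies. For
$Z_qw=(u,Ku)$ inequality (\ref{eq:weak}) means $|Ku|>\kappa_n|u|$, which proves the last
assertion.
\end{proof}

The assumption $A=A^*$ cannot be dropped from the even order statement. Let
$n=N=2$, $y=(y_1,y_2)$, and
\[
Ly=AD^2y,\qquad A=\begin{pmatrix}i&1\\1&0\end{pmatrix},\qquad
y_2=(ADy)_1=0\quad\mbox{at }x=0,1 .
\]
Then $\Im(Ly,y)=\Im(ADy,Dy)=\|Dy_1\|^2\ge0$. The eigenvalues of $A$ are
$(i\pm\sqrt3)/2$, so $\lambda=i$ is noncritical. Further, $A^3=iI$, and the upper left
entry of $A^2$ is zero. Hence the function equal to $e^{iAt}(1,0)$ for $t>0$ and to zero
for $t<0$ is a square integrable solution of (\ref{eq:model}) with $\lambda=i$. This
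dissipative operator is not regular.

\begin{thebibliography}{99}

\bibitem{av64} \textsc{Agranovich M.S., Vishik M.I.} `Elliptic problems with a parameter
and parabolic problems of general type', \textit{Russian Math. Surveys} 19 (1964),
no.~3, 53--157.

\bibitem{bgr90} \textsc{Ball J.A., Gohberg I., Rodman L.} \textit{Interpolation of
rational matrix functions} (Birkh\"auser, Basel, 1990).

\bibitem{kes64} \textsc{Kesel'man G.M.} `On unconditional convergence in eigenfunction
expansions for certain differential operators', \textit{Izv. Vuzov, Matematika}
(1964), no.~2, 82--93 (Russian).

\bibitem{lm15} \textsc{Lunyov A.A., Malamud M.M.} `On the completeness and Riesz basis
property of root subspaces of boundary value problems for first order systems and
applications', \textit{J. Spectr. Theory} 5 (2015) 17--70; arXiv:1401.2574.

\bibitem{mikh62} \textsc{Mikhailov V.P.} `On Riesz bases in $L_2(0,1)$',
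\textit{Dokl. AN SSSR} 144 (1962) 981--984 (Russian).

\bibitem{min77} \textsc{Minkin A.M.} `Regularity of self-adjoint boundary conditions',
\textit{Math. Notes} 22 (1977) 958--965.

\bibitem{min99} \textsc{Minkin A.M.} `Regularity of dissipative differential
operators', arXiv:math/9909092 (1999).

\bibitem{min04} \textsc{Minkin A.M.} `Spectrality of ordinary differential operators',
arXiv:math/0409181 (2004).

\bibitem{Nai} \textsc{Naimark M.A.} \textit{Linear differential operators} (Nauka,
Moscow, 1969) (Russian).

\bibitem{ps24} \textsc{Pelloni B., Smith D.A.} `Revivals, or the Talbot effect, for the
Airy equation', arXiv:2402.03133 (2024).

\bibitem{pot55} \textsc{Potapov V.P.} `The multiplicative structure of $J$-contractive
matrix functions', \textit{Trudy Moskov. Mat. Obshch.} 4 (1955) 125--236 (Russian).

\bibitem{sal68} \textsc{Salaff S.} `Regular boundary conditions for ordinary
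differential operators', \textit{Trans. Amer. Math. Soc.} 134 (1968) 355--373.

\bibitem{shi05} \textsc{Shiryaev E.A.} `Dissipative boundary conditions for ordinary
differential operators', \textit{Math. Notes} 77 (2005); arXiv:math/0411598.

\bibitem{shsh07} \textsc{Shiryaev E.A., Shkalikov A.A.} `Regular and completely regular
differential operators', \textit{Math. Notes} 81 (2007) 566--570; arXiv:0707.0850.

\bibitem{smi12} \textsc{Smith D.A.} `Well-posedness and conditioning of 3rd and higher
order two-point initial-boundary value problems', arXiv:1212.5466 (2012).

\end{thebibliography}
\end{document}
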